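\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\dfc}{\mathrm{def}}

\begin{document}
\title{Fair division of chores on graphs:\\ cutsets and the maximin share}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the vertices of a connected graph represent indivisible chores, to be divided among $n$ agents with additive costs so that each share induces a connected subgraph. An agent's \emph{maximin share} (MMS) is the least cost she can secure by making the division herself and taking the worst piece. Allocations that come within a constant factor of every agent's MMS were known for special graphs, such as cycles, complete graphs and certain trees. For arbitrary graphs we know of no earlier guarantee better than the trivial factor $n$.

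We show that a constant factor is always possible. On every connected graph, and for every number of agents, some allocation of connected shares costs each agent at most $500$ times her MMS. We have not tried to optimize the constant. An allocation with factor $1500$ can be found in expected polynomial time, and the existence result extends to divisible chores on tangles.

The proof rests on \emph{cutsets}, which Igarashi and Zwicker used as obstructions to envy-free division. A cutset chosen for the agents' average cost leaves two tasks: finding owners for its vertices, and attaching most of the small components to those vertices. Each component left unattached uses up an agent, so this count cannot be merely approximated. A lottery that repairs its own overloads performs both tasks while leaving no more components unattached than the agents themselves would, on average.
\end{abstract}

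\section{Introduction: Three Settings for the Maximin Share}\label{Intro}

Three settings for the maximin share bear on this paper. In the \emph{unconstrained} setting, a finite set $V$ of chores must be divided in full among a set $N=\{1,\dots,n\}$ of agents. Agent $j$ assigns a cost $c_j(v)\geq 0$ to each chore, and the cost $c_j(X)=\sum_{v\in X}c_j(v)$ to a set of chores. Her \emph{maximin share}, a notion due to Budish \cite{Budish}, is the cost of the worst piece in her best partition of $V$ into $n$ pieces. Aziz, Rauchecker, Schryen and Walsh \cite{ARSW} showed that the agents cannot always be held to their maximin shares simultaneously, but can be held to twice these amounts. Improvements in \cite{BK} and \cite{HL} were followed by this result of Huang and Segal-Halevi \cite{HS}:

\begin{theorem}
For agents with additive costs, some allocation of the chores costs each agent at most $\frac{13}{11}$ times her maximin share.
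\end{theorem}

\noindent These improvements begin by rearranging the costs so that all agents rank the chores alike. That step is unavailable once it matters which chores lie next to which.

The second setting, \emph{goods on a graph}, is due to Bouveret, Cechl\'arov\'a, Elkind, Igarashi and Peters \cite{BCEIP}. The items are now desirable, and they are the vertices of a connected graph $G=(V,E)$. Every share must be \emph{contiguous}, meaning that it is empty or induces a connected subgraph. The same restriction applies to the partitions that define the maximin share. In \cite{BCEIP} we find:

\begin{theorem}
For goods on a tree and agents with additive valuations, some contiguous allocation gives each agent at least her maximin share.
\end{theorem}

\noindent Constant-factor versions were later obtained for cycles by Lonc and Truszczynski \cite{LT}, for graphs without large induced stars by Lonc \cite{Lonc}, and for several further classes by Bla\v{z}ej, D\k{e}bski, Lonc, Piecyk and Rz\k{a}\.zewski \cite{BDLPR}. Question 1 of the last paper asks for a single constant that works for goods on all graphs.

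Our subject is the third setting, \emph{chores on a graph}, first studied by Bouveret, Cechl\'arov\'a and Lesca \cite{BCL}. One may think of streets to be cleaned or fields to be harvested.

\begin{definition}
A \emph{contiguous allocation} of a connected graph $G=(V,E)$ is a partition $(A_1,\dots,A_n)$ of $V$ into contiguous shares.\footnote{Empty shares are only a convenience. When $|V|\geq n$, an agent whose share is empty can take one vertex from a share having two or more, chosen so that the rest stays connected. No single vertex costs her more than her maximin share.} Agent $j$'s \emph{maximin share} $\MMS_j$ is the minimum of $\max_i c_j(A_i)$ over all contiguous allocations. An allocation is \emph{$\alpha$-MMS} if $c_j(A_j)\leq\alpha\cdot\MMS_j$ for every $j$.
\end{definition}

\noindent Leftover goods can be added to a neighboring share without hurting anyone, whereas leftover chores cannot, and the tree argument of \cite{BCEIP} breaks down for chores. The closest earlier work is that of Xiao, Qiu and Huang \cite{XQH}, whose results we summarize as follows:

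\begin{theorem}\label{XiaoThm}
Contiguous $1$-MMS allocations of chores exist on spiders and on trees of depth at most three (counting the root as the first level). On cycles, contiguous $\frac32$-MMS allocations exist, and for three agents the best possible factor is $\frac76$.
\end{theorem}

\noindent On an arbitrary graph, handing everything to one agent gives the factor $n$, and we have found nothing better in the literature. The concluding section of \cite{BCEIP} proposes the study of chores, and that of \cite{BCL} names the maximin share as a criterion still to be examined. The basic question is the counterpart for chores of the one in \cite{BDLPR}:

\medskip
\noindent $[\spadesuit]$ \emph{Is there a constant $\alpha$ such that every connected graph guarantees a contiguous $\alpha$-MMS allocation of chores, for every number of agents with additive costs?}
\medskip

\noindent We answer it in two forms.

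\medskip
\noindent $[\spadesuit$, Answer \#1] Yes: $\alpha=500$ suffices.

\medskip
\noindent $[\spadesuit$, Answer \#2] A contiguous $1500$-MMS allocation can be found in expected polynomial time.
\medskip

Our starting point is the \emph{cutset} argument of Igarashi and Zwicker \cite{IZ}. A set of $t$ vertices meets at most $t$ shares, and each of the other contiguous shares is confined to a single component of what remains. In \cite{IZ}, and later in \cite{CZ} and \cite{BCTZ}, this count shows that allocations with little envy can fail to exist. We apply it to each agent's own best partition. There it says that every component either contains a whole piece or is carried entirely by the pieces that meet the cutset. Once all agents' partitions have been described in terms of one cutset, they can be combined.

Two further tools are borrowed. The cutset comes from the \emph{balanced crown decomposition} of Casel, Friedrich, Issac, Niklanovits and Zeif \cite{Casel}, which deals with a single cost function, and fractional assignments are rounded as in Lenstra, Shmoys and Tardos \cite{LST} and Shmoys and Tardos \cite{ST}. The main new step is the Hub Lemma, which reconciles $n$ different cost functions at the cutset. Its method of sampling and then repairing is in the spirit of contention resolution \cite{CVZ}. Its goal, a selection that avoids local conflicts and is still as good as the average, recalls the weighted transversals of Aharoni, Berger and Ziv \cite{ABZ}.

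In Section \ref{Cutsets} we state the Cutset Lemma and the Hub Lemma and derive the main theorem from them. The Cutset Lemma is proved in Section \ref{CutsetProof}. The proof of the Hub Lemma has two parts: Section \ref{Lottery} describes the lottery and bounds the agents' costs, and Section \ref{Count} counts the components that remain unattached. Section \ref{Transfer} treats computation and tangles, and in Section \ref{Conclusions} we return to $[\spadesuit]$.

\section{Cutsets for Chores: Hubs, Crumbs and Plans}\label{Cutsets}

We prove the main theorem in a form that does not require the agents to know their best partitions.

\begin{theorem}\label{Main} $\mathbf{[Chore\ Division\ Theorem]}$
Let $G=(V,E)$ be connected. Suppose that each agent $j$ names a partition $\Pi_j$ of $V$ into at most $n$ nonempty contiguous pieces, each of which costs her at most $t_j$. Then some contiguous allocation satisfies $c_j(A_j)\leq 500\,t_j$ for every $j$.
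\end{theorem}

If some $t_j$ is $0$, agent $j$ can take everything. Otherwise divide $c_j$ by $t_j$, and raise the cost of one vertex in each piece of $\Pi_j$ until \emph{every piece of $\Pi_j$ costs $j$ exactly $1$}. It suffices to hold each agent to a cost of $500$ in this new instance. Define the \emph{average cost}
\[
w(X)=\frac1n\sum_{j\in N}c_j(X).
\]
We have $c_j(v)\leq1$ for every vertex, $c_j(V)\leq n$, and $w(V)\leq n$. If $w(V)\leq500$ then some agent can take everything, so we assume that $w(V)>500$. These conventions remain in force through Section \ref{Count}.

\begin{definition}
A contiguous set is \emph{tolerable} if it costs at most $500$ to at least $n/4$ agents.
\end{definition}

\noindent By Markov's inequality, a contiguous set of average cost at most $375$ is tolerable. Tolerable sets can be cut out before we decide who receives them:

\begin{lemma}\label{Matching} \underline{Matching Lemma} \;
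Set aside any $k\leq n/100$ agents. Any family of at most $n-k$ disjoint tolerable sets can be given to distinct agents among the rest, at a cost of at most $500$ to each.
\end{lemma}

\begin{proof}
We check Hall's condition for a nonempty subfamily of $q$ sets. Each set is acceptable to at least $n/4-k\geq 0.24n$ of the remaining agents, which settles the case $q\leq0.24n$. If $q>0.24n$, then every agent finds that one of the $q$ sets costs at most $n/q<500$, so all $n-k\geq q$ remaining agents accept some set in the subfamily.
\end{proof}

It is natural to hope that $V$ can be split into $n$ sets of bounded average cost. A cutset of one vertex can prevent this. Take a star with $n$ groups of $n-1$ leaves, in which the leaves of group $j$ cost $1$ to agent $j$ and all other costs are $0$. Every maximin share is $1$, yet the share containing the center always has average cost at least $n-2$. That share must be tailored to its owner, and she needs all but a bounded number of the other agents to relieve her of her own leaves. In particular, a method that wastes a fixed percentage of the agents cannot give a constant factor.

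\begin{definition}
Let $S\subseteq V$, and let $\C$ be a family of components of $G-S$, each adjacent to $S$. We call the members of $S$ \emph{hubs} and those of $\C$ \emph{crumbs}. A \emph{plan} for agent $j$ is a map $g_j\colon\C\to S\cup\{\bot\}$ such that $g_j(C)$ is either $\bot$ or a hub adjacent to $C$. She \emph{drops} $C$ in the first case and \emph{keeps} $C$ in the second. The \emph{load} of her plan is the maximum over $h\in S$ of $\sum_{C:\,g_j(C)=h}c_j(C)$. Given plans for all agents, $p_C$ denotes the fraction of the agents who drop $C$.
\end{definition}

\noindent Thus $\sum_C p_C$ is the average number of crumbs that a plan drops.

\begin{lemma}\label{CutsetLemma} \underline{Cutset Lemma} \;
The set $V$ can be partitioned into a set $S$ of at most $n/100$ hubs, a family $\C$ of tolerable crumbs, and a family $\Pc$ of other tolerable sets, in such a way that the agents have plans of load at most $6$ with
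\begin{equation}\label{budget}
|S|+|\Pc|+\sum_{C\in\C}p_C\ \leq\ n.
\end{equation}
\end{lemma}

If one agent could own all the hubs separately, we would simply follow the plan that drops the fewest crumbs. But the hubs need distinct owners, and their plans may disagree completely. We first resolve the disagreement fractionally.

\begin{definition}
A \emph{placement} is a map $x\colon\C\times S\to[0,\infty)$. Writing $a^+=\max(a,0)$, its \emph{deficit} is
\[
\dfc(x)=\sum_{C\in\C}\Big(1-\sum_{h\in S}x(C,h)\Big)^{+}.
\]
\end{definition}

\begin{lemma}\label{HubLemma} \underline{Hub Lemma} \;
Suppose that $|S|\leq n/100$ and that every agent has a plan of load at most $L$, where $L>0$. Then there are an injective map $\pi\colon S\to N$ and a placement $x$ such that:
\begin{enumerate}
\item[(a)] $x(C,h)>0$ only if $h$ is adjacent to $C$ and $\pi(h)$ keeps $C$;
\item[(b)] $\sum_C c_{\pi(h)}(C)\,x(C,h)\leq80L$ for each hub $h$; and
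\item[(c)] $\dfc(x)\leq\sum_C p_C$.
\end{enumerate}
\end{lemma}

\noindent We call $\pi(h)$ the \emph{owner} of $h$. Part (b) loses a constant factor, while part (c) loses nothing. The last ingredient is known \cite{LST,ST}; Appendix \ref{RoundingProof} has the short proof.

\begin{lemma}\label{Rounding} \underline{Rounding Lemma} \;
Let $x$ be a placement and let $s(C,h)\geq0$ be arbitrary sizes. All but at most $\dfc(x)$ of the crumbs can be assigned, each to a hub $h$ with $x(C,h)>0$, so that the total size assigned to any hub $h$ is at most
\[
\sum_C s(C,h)\,x(C,h)+\max\{s(C,h): x(C,h)>0\}.
\]
(The maximum of the empty set is $0$.)
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply the Cutset Lemma, then the Hub Lemma with $L=6$, and then the Rounding Lemma with $s(C,h)=c_{\pi(h)}(C)$. Give agent $\pi(h)$ the hub $h$ and the crumbs assigned to it. This share is contiguous. A crumb that she keeps costs her at most $6$, so the share costs her at most $1+480+6<500$. What remains consists of the sets in $\Pc$ and at most $\sum_Cp_C$ crumbs. By \eqref{budget} these are at most $n-|S|$ tolerable sets, and the Matching Lemma gives them to the other agents.
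\end{proof}

\section{The average cost supplies a cutset}\label{CutsetProof}

We use the following result, the Balanced Crown Decomposition Theorem of Casel et al.\ \cite{Casel}.

\begin{theorem}\label{Crown}
Let $G=(V,E)$ be connected, with positive integer vertex weights $\hat w$, and let $\lambda\geq2$ be an integer with $\hat w(V)\geq\lambda$. In polynomial time one can partition $V$ into a set $H$, a family $\mathcal Q$ of components of $G-H$, and a family $\mathcal R$ of contiguous sets, and find a map $f\colon\mathcal Q\to H$, such that:
\begin{itemize}
\item each $Q\in\mathcal Q$ is adjacent to $f(Q)$ and has $\hat w(Q)<\lambda$;
\item $\hat w(h)+\sum_{Q:\,f(Q)=h}\hat w(Q)\geq\lambda$ for each $h\in H$; and
\item $\lambda\leq\hat w(R)\leq3\lambda-3$ for each $R\in\mathcal R$.
\end{itemize}
\end{theorem}

Put $m=|V|$, and apply the theorem with $\hat w(v)=\lfloor m\,w(v)\rfloor+1$ and $\lambda=101m$. Since $w(X)\leq\hat w(X)/m\leq w(X)+1$ for all $X$, we obtain
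\begin{equation}\label{crownbounds}
w(Q)\leq101,\qquad w(h)+\sum_{Q:\,f(Q)=h}w(Q)\geq100,\qquad 100\leq w(R)\leq303.
\end{equation}
So $|H|\leq n/100$, and all members of $\mathcal Q$ and $\mathcal R$ are tolerable.

We begin with $S=H$, $\C=\mathcal Q$ and $\Pc=\mathcal R$. This cutset may still be too large, because a hub's crumbs can have a high average cost while being cheap for most agents. Such hubs will be removed. For $J\subseteq S$, let $\C(J)$ be the family of crumbs in $\C$ that have a neighbor in $J$. To \emph{absorb} $J$ is to partition the union of $J$ and the crumbs of $\C(J)$ into $|J|$ tolerable sets, add these sets to $\Pc$, and delete $J$ from $S$ and $\C(J)$ from $\C$. The surviving crumbs have no neighbor in $J$, so they are still components of $G-S$ adjacent to $S$. Below, the cost of a family means the cost of its union.

\begin{claim}\label{Dichotomy}
At any point in a sequence of absorptions, either the agents have plans of load at most $6$ with $\sum_Cp_C\leq w(\C)-|S|$, or some nonempty $J\subseteq S$ can be absorbed.
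\end{claim}

\begin{proof}
We first build a plan for each agent $j$. Call a crumb \emph{light} if $c_j(C)<1$, \emph{medium} if $1\leq c_j(C)<2$, and \emph{heavy} otherwise.

She keeps all light crumbs, and here the cutset argument enters. A piece $P\in\Pi_j$ costs exactly $1$, so it does not fit inside a light crumb $C$. If $P$ meets $C$, then $P$ therefore contains a hub adjacent to $C$. Place the fraction $c_j(P\cap C)/c_j(C)$ of $C$ at one such hub. (A crumb of cost $0$ is placed at any adjacent hub.) This placement has deficit $0$. The cost placed at a hub comes from the one piece containing that hub, and so is at most $1$. The Rounding Lemma now assigns all light crumbs, with cost at most $2$ per hub.

Next she keeps as many medium crumbs as possible, say $m_j$, subject to assigning at most two of them to each hub. She drops all other crumbs. Her plan has load at most $2+4=6$.

Consider the bipartite graph that joins each medium crumb to two copies of each adjacent hub. By K\H{o}nig's theorem it has a vertex cover of size $m_j$. Let $J_j$ be the set of hubs having a copy outside this cover. Then
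\[
m_j\ \geq\ 2|S\setminus J_j|+|\{C\in\C(J_j): C\text{ is medium}\}|.
\]
If $d_j$ is the number of crumbs that $j$ drops, it follows that
\begin{equation}\label{saving}
c_j(\C)-d_j=\sum_{C\text{ light}}c_j(C)+\sum_{C\text{ not light}}\big(c_j(C)-1\big)+m_j\ \geq\ 2|S\setminus J_j|+\tfrac12\,c_j\big(\C(J_j)\big).
\end{equation}
Indeed, each light or medium crumb of $\C(J_j)$ contributes its full cost, each heavy one contributes at least half its cost, and no term is negative.

Suppose that these plans violate the first alternative. Then the average over $j$ of the left side of \eqref{saving} is less than $|S|$. Let $u_h$ be the fraction of agents with $h\in J_j$, let $J=\{h\in S:u_h>\frac12\}$, and put
\[
w'(C)=\frac1n\sum_{j:\,C\in\C(J_j)}c_j(C)\ \leq\ 101 .
\]
Averaging \eqref{saving} gives $\frac12w'(\C)<\sum_{h\in S}(2u_h-1)\leq|J|$. In particular,
\begin{equation}\label{sparse}
w'\big(\C(J)\big)<2|J|,
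\end{equation}
an inequality that forces $J\neq\emptyset$.

Try to place the crumbs of $\C(J)$ fractionally at adjacent hubs of $J$, with deficit $0$ and with $w'$-weight at most $2$ per hub. If this is impossible, the max-flow min-cut theorem gives a nonempty $J'\subseteq J$ such that the crumbs of $\C(J)\setminus\C(J\setminus J')$ weigh more than $2|J'|$. Then $J\setminus J'$ again satisfies \eqref{sparse}, and we replace $J$ by it. Eventually the attempt succeeds with a nonempty $J$. By the Rounding Lemma, $\C(J)$ can then be assigned to adjacent hubs of $J$ with $w'$-weight at most $103$ per hub.

Let $X_h$ be the union of the crumbs assigned to $h\in J$. If $h\in J_j$ then all these crumbs belong to $\C(J_j)$, so
\[
\sum_{j:\,h\in J_j}c_j(X_h)\leq103n.
\]
More than $n/2$ agents appear in this sum, and at most $103n/499<n/4$ of them have $c_j(X_h)>499$. Hence each set $X_h\cup\{h\}$ is tolerable, and $J$ can be absorbed.
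\end{proof}

\begin{proof}[Proof of the Cutset Lemma]
Each absorption shrinks $S$, so we eventually reach the first alternative of Claim \ref{Dichotomy}. By then, for each $h\in H\setminus S$, all members of $\mathcal Q$ adjacent to $h$ have been absorbed, including those with $f(Q)=h$. By \eqref{crownbounds}, the $|H\setminus S|$ sets added to $\Pc$ thus have total average cost at least $100|H\setminus S|$. Each original member of $\Pc$ has average cost at least $100$, so $|\Pc|\leq w(\Pc)$. Therefore
\[
|S|+|\Pc|+\sum_Cp_C\ \leq\ w(\Pc)+w(\C)\ \leq\ w(V)\ \leq\ n. \qedhere
\]
\end{proof}

\section{A lottery keeps every hub's load bounded}\label{Lottery}

We turn to the Hub Lemma. Independent, uniformly random owners would behave well on average, but some hubs would be overloaded. Replacing the owners of those hubs introduces a bias, and even a slight bias can cost many dropped crumbs. So we need a lottery in which \emph{every} agent, at \emph{every} hub, is unlikely to be replaced. The remaining bias can then be canceled by tilting the initial draw.

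Put $s_j(C)=c_j(C)/L$ if $j$ keeps $C$, and $s_j(C)=0$ if she drops it. In this section and the next, ``cost'' refers to $s_j$. Define
\[
\ell_C(h)=\frac1n\sum_{j:\,g_j(C)=h}s_j(C),\qquad \ell_C=\sum_{h\in S}\ell_C(h)=\frac1n\sum_{j\in N}s_j(C).
\]
For every agent $j$ and hub $h$, the bound on the loads gives
\begin{equation}\label{loads}
\sum_{C:\,g_j(C)=h}s_j(C)\leq1\qquad\text{and}\qquad\sum_C\ell_C(h)\leq1 .
\end{equation}
Choose a probability distribution $\varphi_C$ on the hubs adjacent to $C$ with $\varphi_C(h)\,\ell_C=\ell_C(h)$ for all $h$. It is unique unless $\ell_C=0$. Let $r_C=1-p_C$ be the fraction of agents who keep $C$. We call $C$ \emph{popular} if $r_C>\frac15$, and \emph{unpopular} otherwise.

Unpopular crumbs are placed by a fixed rule, whoever the owners turn out to be. We set $x(C,h)=y_C(h,\pi(h))$, where
\[
y_C(h,j)=\begin{cases}
0&\text{if $j$ drops $C$,}\\
1&\text{if $g_j(C)=h$,}\\
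\frac5n\,\big|\{i: g_i(C)=h,\ s_i(C)\geq s_j(C)\}\big|&\text{otherwise.}
\end{cases}
\]
Thus an owner follows her own plan, and also does some of what others planned for her hub, provided that it costs her no more than it would cost them. Note that $y_C(h,j)\leq1$, because $5r_C\leq1$. By \eqref{loads}, the unpopular crumbs cost any owner $j$ of $h$ at most
\begin{equation}\label{unpopload}
1+\frac5n\sum_{i\in N}\ \sum_{C:\,g_i(C)=h}s_i(C)\ \leq\ 6 .
\end{equation}

For a popular crumb $C$, we call the amount $2\varphi_C(h)$ the \emph{portion} of $C$ belonging to $h$. The portions cover $C$ twice over, since some will be lost to owners who drop $C$. Agent $j$ \emph{objects} to a popular crumb $C$ at $h$ if
\[
g_j(C)\notin\{h,\bot\}\qquad\text{and}\qquad s_j(C)>15\,\ell_C.
\]
This can happen only when $\ell_C>0$. By \eqref{loads}, the portions belonging to $h$ to which $j$ does not object cost her at most $30+2=32$ in total. She will try to pass the others to the hubs named in her own plan.

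The lottery has four stages. Its input is a probability distribution $\mu_h$ on $N$ for each hub, with $0<\mu_h(j)\leq\frac{21}{20n}$ for all $j$. These distributions are chosen in Section \ref{Count}.

\medskip
\noindent [FIRST STAGE] Each hub $h$ independently draws a \emph{nominee} $\sigma(h)$ from $\mu_h$.

\medskip
\noindent [SECOND STAGE] Whenever $j=\sigma(h)$ objects to $C$ at $h$, the hub $h$ sends a \emph{request} $(h,C)$ to the hub $h'=g_j(C)$, asking it to take over the portion $2\varphi_C(h)$. The \emph{volume} of the request is the average cost $2\ell_C(h)$ of this portion, and its \emph{urgency} is $s_j(C)/\ell_C$. The request is \emph{granted} if both of the following hold, and is otherwise \emph{refused}:
\begin{enumerate}
\item[(i)] $s_{\sigma(h')}(C)\leq s_j(C)$;
\item[(ii)] the requests sent to $h'$ by hubs other than $h$, with at least the same urgency, have total volume at most $4$.
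\end{enumerate}
The requests from any one hub to $h'$ have total volume at most $2/15$, by \eqref{loads} and the definition of an objection. Applying (ii) to a least urgent request granted by $h'$, we see that all requests granted by $h'$ have total volume at most $4+\frac2{15}<5$.

\medskip
\noindent [THIRD STAGE] Let $Z_h$ be the total cost to $\sigma(h)$ of the portions in the refused requests sent by $h$ and in the requests granted by $h$. The hub $h$ is \emph{confirmed} if $Z_h\leq41$ and $\sigma(h)$ is nominated at no other hub. For a confirmed hub we put $\pi(h)=\sigma(h)$.

\medskip
\noindent [FOURTH STAGE] The unconfirmed hubs are treated in a fixed order. An agent is \emph{eligible} for $h$ if she does not yet own a hub, and if all portions belonging to $h$, together with the portions in the requests granted by $h$, cost her at most $70$. The average of this cost over all agents is at most $2+5=7$. So at least $n-\frac n{10}-\frac n{100}\geq\frac89n$ agents are eligible. We draw $\pi(h)$ uniformly from among them.

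\medskip
A granted request is \emph{carried out} if its sender is confirmed. Its portion then moves to the receiving hub, and every other portion stays at the hub to which it belongs. For popular $C$, let $x(C,h)$ be the sum of the portions of $C$ now at $h$ if $\pi(h)$ keeps $C$, and let $x(C,h)=0$ otherwise.

In every outcome, $\pi$ is injective and part (a) of the Hub Lemma holds. Popular crumbs cost the owner of a confirmed hub at most $32+41=73$, and the owner of an unconfirmed hub at most $70$. Adding \eqref{unpopload} gives at most $79$, so part (b) holds in every outcome as well.

\begin{claim}\label{Failure}
For any hubs $h$ and $h^*$, equal or not, the probability that $h$ is unconfirmed is at most $1/25$, even when we condition on the nominee at $h^*$.
\end{claim}

\begin{proof}
Fix $\sigma(h)=j$, and let $\mathcal O$ be the family of crumbs to which $j$ objects at $h$. For each hub $h'\neq h$ and agent $i$, define
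\begin{align*}
z^1_{h'}(i)&=\sum_{C:\,g_i(C)=h}2\varphi_C(h')\,s_i(C),\\
z^2_{h'}(i)&=\sum_{\substack{C\in\mathcal O:\ g_j(C)=h',\\ s_i(C)>s_j(C)}}2\varphi_C(h)\,s_j(C),\\
z^3_{h'}(i)&=\frac14\sum_{C\in\mathcal O}2\ell_C(h)\sum_{C':\,g_i(C')=g_j(C)}2\varphi_{C'}(h')\,s_i(C'),
\end{align*}
and let $z_{h'}=z^1_{h'}+z^2_{h'}+z^3_{h'}$. We first show that
\begin{equation}\label{Zbound}
Z_h\leq\sum_{h'\neq h}z_{h'}\big(\sigma(h')\big).
\end{equation}
By (i), a request granted by $h$ costs $j$ no more than it costs the sender's nominee, so the terms $z^1$ cover these requests. The terms $z^2$ cover the requests of $h$ that violate (i). Now suppose that $(h,C)$, of urgency $\rho$, violates (ii), and let $W>4$ be the total volume of the competing requests described there. The portion costs $j$ the amount
\[
2\ell_C(h)\,\rho\ \leq\ \tfrac14\cdot2\ell_C(h)\cdot\rho W .
\]
Each competing request $(h',C')$ has $g_{\sigma(h')}(C')=g_j(C)$ and urgency at least $\rho$. Hence $\rho$ times its volume is at most $2\varphi_{C'}(h')\,s_{\sigma(h')}(C')$. So the terms $z^3$ cover these refusals, and \eqref{Zbound} follows.

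By \eqref{loads}, the three functions are bounded by $2$, $2$ and $1$ respectively. The same bounds hold after averaging over $i$ and summing over all $h'$. For $z^1$ and $z^3$ this follows from \eqref{loads}, because each distribution $\varphi_C$ sums to $1$. For $z^2$, each $C\in\mathcal O$ appears for only one $h'$, and for at most a fraction $\ell_C/s_j(C)$ of the agents $i$. It thus contributes at most $2\ell_C(h)$, and these contributions total at most $2$. In summary,
\[
0\leq z_{h'}\leq5\qquad\text{and}\qquad\sum_{h'\neq h}\frac1n\sum_{i\in N}z_{h'}(i)\leq5 .
\]

If $h^*\neq h$, fix $\sigma(h^*)$ too; its term in \eqref{Zbound} is at most $5$. The other terms are independent. Since $\mu_{h'}(i)\leq\frac{21}{20n}$, their sum has mean at most $5.25$ and variance at most $5\cdot5.25$. By Chebyshev's inequality,
\[
\Pr[Z_h>41]\leq\frac{26.25}{(36-5.25)^2}<0.028 .
\]
As this holds for every $j$, it also holds when we condition on $\sigma(h^*)$ alone. Under that conditioning, each event $\sigma(h)=\sigma(h')$ with $h'\neq h$ has probability at most $\frac{21}{20n}$, since at most one of the two nominees is fixed. These events together have probability at most $0.0105$, and $0.028+0.0105<\frac1{25}$.
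\end{proof}

\begin{claim}\label{NearUniform}
For all agents $j,j'$ and all distinct hubs $h,h'$,
\begin{equation}\label{marginal}
\frac{24}{25}\,\mu_h(j)\ \leq\ \Pr[\pi(h)=j]\ \leq\ \mu_h(j)+\frac{9}{200n}
\end{equation}
and
\begin{equation}\label{pair}
\Pr[\pi(h)=j\text{ and }\pi(h')=j']\ \leq\ \frac{5}{4n^2}.
\end{equation}
\end{claim}

\begin{proof}
Whatever has happened earlier, a draw in the fourth stage selects any given agent with probability at most $\frac9{8n}$. Together with Claim \ref{Failure} for $h^*=h$, this gives \eqref{marginal}. For \eqref{pair}, split the event according to whether both, exactly one, or neither of the two hubs is confirmed. In the middle case, apply Claim \ref{Failure} with the confirmed hub in the role of $h^*$. The probability is at most $n^{-2}$ times
\[
\Big(\frac{21}{20}\Big)^2+2\cdot\frac{21}{20}\cdot\frac1{25}\cdot\frac98+\frac1{25}\Big(\frac98\Big)^2=1.247625 . \qedhere
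\]
\end{proof}

\section{The lottery drops no more than an average plan}\label{Count}

It remains to prove part (c) of the Hub Lemma. We bound the deficit by an expression in which each term involves at most two owners. Tilting will handle the terms with one owner, with no loss. The terms with two owners lose a factor $\frac54$, and the extra coverage built into the placement will pay for that.

\begin{definition}
An \emph{estimate} is an expression
\[
\Phi(\pi)=a_0+\sum_{h}a_h\big(\pi(h)\big)+\sum_{h\neq h'}b_{h,h'}\big(\pi(h),\pi(h')\big),
\]
where $a_0$ is a real number, each $a_h$ is a real function on $N$, and each $b_{h,h'}$ is a \emph{nonnegative} function on $N\times N$. Its \emph{price} is
\[
a_0+\sum_h\bar a_h+\frac54\sum_{h\neq h'}\bar b_{h,h'},
\]
where a bar denotes the uniform average over $N$ or over $N\times N$.
\end{definition}

\noindent A sum of estimates is an estimate, and their prices add.

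\begin{claim}\label{Tilt}
For any estimate $\Phi$, the distributions $\mu_h$ can be chosen so that the expectation of $\Phi(\pi)$ is at most its price.
\end{claim}

\begin{proof}
For each hub $h$, list the agents in nondecreasing order of $a_h$. Give probability $\frac{21}{20n}$ to the first $\lfloor n/2\rfloor$ agents, $\frac{19}{20n}$ to the last $\lfloor n/2\rfloor$, and $\frac1n$ to the middle agent if there is one. By \eqref{marginal}, $\Pr[\pi(h)=j]$ is at least $\frac1n$ in the first group and at most $\frac1n$ in the last. So if $\theta$ is a median of $a_h$, then
\[
\mathbb E\big[a_h(\pi(h))\big]-\bar a_h=\sum_{j\in N}\Big(\Pr[\pi(h)=j]-\frac1n\Big)\big(a_h(j)-\theta\big)\leq0 .
\]
The terms $b_{h,h'}$ are bounded by \eqref{pair}.
\end{proof}

\begin{claim}\label{Price}
For each crumb $C$ there is an estimate $\Phi_C$, of price at most $p_C$ and not depending on the distributions $\mu_h$, such that $\big(1-\sum_hx(C,h)\big)^+\leq\Phi_C(\pi)$ in every outcome of the lottery.
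\end{claim}

\begin{proof}
We omit the subscript $C$ from $p$, $r$, $\ell$, $\varphi$ and $y$.

\medskip
\noindent\underline{Case 1}: $C$ is unpopular. Order the hubs arbitrarily, and write $y_h=y(h,\pi(h))\in[0,1]$. Then
\[
\Big(1-\sum_hy_h\Big)^+\leq\prod_h(1-y_h)\leq1-\sum_hy_h+\sum_{h<h'}y_hy_{h'},
\]
and we take the last expression as $\Phi_C$. Let $r_h$ be the fraction of agents with $g_j(C)=h$, and let $e=\sum_{h<h'}r_hr_{h'}$. The average of $y(h,j)$ over $j$ is $r_h+\gamma_h$, where
\[
\gamma_h=\frac5{n^2}\,\big|\{(i,j): g_i(C)=h,\ g_j(C)\notin\{h,\bot\},\ s_i(C)\geq s_j(C)\}\big| .
\]
On one hand, $\gamma_h\leq5r_hr\leq r_h$. On the other, two agents who send $C$ to different hubs are counted in at least one order, so $\sum_h\gamma_h\geq5e$. The price is therefore at most
\[
1-r-5e+\frac54\cdot4e=p .
\]

\medskip
\noindent\underline{Case 2}: $C$ is popular. Let $K_h$ be $1$ if $\pi(h)$ keeps $C$ and $0$ otherwise. Put $D_h=1-K_h$ and $Y=\sum_h\varphi(h)K_h$. The portions belonging to hubs whose owners keep $C$ add up to $2Y$. Such a portion is counted in $\sum_hx(C,h)$ unless it was moved to a hub whose owner drops $C$. A portion moves only from a confirmed hub, where the owner is the nominee. The amount lost in this way is therefore at most
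\[
\Lambda=\sum_{h\neq h'}2\varphi(h)\cdot\mathbf 1\big[\pi(h)\text{ objects to $C$ at $h$, and }g_{\pi(h)}(C)=h'\big]\cdot D_{h'} .
\]
Since $(1-2Y)^+\leq(1-Y)^2$ and $1-Y=\sum_h\varphi(h)D_h$, we have
\begin{equation}\label{popular}
\Big(1-\sum_hx(C,h)\Big)^+\leq\sum_h\varphi(h)^2D_h+\sum_{h\neq h'}\varphi(h)\varphi(h')D_hD_{h'}+\Lambda .
\end{equation}
We take the right side as $\Phi_C$, and price its three parts. Let
\[
\Delta=\sum_{h\neq h'}\varphi(h)\varphi(h')=\sum_h\varphi(h)\big(1-\varphi(h)\big).
\]
The first sum has price $p(1-\Delta)$. Next, the agents who do not send $C$ to $h$ contribute $\ell\,(1-\varphi(h))$ to the average $\ell$. Hence at most a fraction $(1-\varphi(h))/15$ of all agents object to $C$ at $h$, and $\Lambda$ has price at most
\[
\frac54\cdot\frac{2\Delta}{15}\cdot p=\frac{p\Delta}6 .
\]
It now suffices to write the middle sum in \eqref{popular} as an estimate of price at most $\frac56p\Delta$.

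If $p\leq\frac35$, we leave it as it stands, at price $\frac54p^2\Delta\leq\frac34p\Delta$. Otherwise $\frac15<r<\frac25$, and we substitute $D_hD_{h'}=1-K_h-K_{h'}+K_hK_{h'}$. The price becomes
\[
\Big(1-2r+\frac54r^2\Big)\Delta=\Big(p-r\Big(1-\frac54r\Big)\Big)\Delta\leq\Big(p-\frac3{20}\Big)\Delta,
\]
because $r(1-\frac54r)$ is increasing on $[\frac15,\frac25]$. As $p<\frac45$, we have $\frac p6<\frac2{15}<\frac3{20}$, so this price is at most $\frac56p\Delta$ too.
\end{proof}

\begin{proof}[Proof of the Hub Lemma]
Choose the distributions $\mu_h$ by applying Claim \ref{Tilt} to $\Phi=\sum_C\Phi_C$. By Claim \ref{Price},
\begin{equation}\label{expected}
\mathbb E[\dfc(x)]\leq\sum_Cp_C,
\end{equation}
so some outcome satisfies (c). We saw in Section \ref{Lottery} that every outcome satisfies (a) and (b).
\end{proof}

\noindent The proof of Theorem \ref{Main} is now complete.

\section{Transfer to algorithms and to tangles}\label{Transfer}

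Computing a maximin share is NP-hard, even on a complete graph. But Theorem \ref{Main} accepts any partitions that the agents name, and its proof is constructive.

\begin{corollary}\label{Algorithm}
For nonnegative integer costs, a contiguous $1500$-MMS allocation of any connected graph can be found by a randomized algorithm that is always correct and runs in expected polynomial time.
\end{corollary}

\begin{proof}
We first find, for each agent, a partition whose pieces cost her at most $3\cdot\MMS_j$. If $n\geq m=|V|$, singletons will do. Otherwise we use the polynomial-time algorithm of \cite{Casel} that partitions a graph with positive integer weights into $n$ connected pieces, with the heaviest piece weighing at most three times the optimum. Apply it to the weights $3m\,c_j(v)+1$. Each resulting piece $P$ satisfies $3m\,c_j(P)+1\leq3(3m\,\MMS_j+m)$, so $c_j(P)\leq3\cdot\MMS_j$ by integrality.

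Now follow the proof of Theorem \ref{Main}. Apart from the lottery, it uses Theorem \ref{Crown} and polynomially many flow and matching computations. The functions $a_h$ that determine the tilt are given explicitly in Claim \ref{Price}, and one run of the lottery takes expected polynomial time. Put $B=n-|S|-|\Pc|$. By \eqref{budget}, \eqref{expected} and Markov's inequality, a run has $\dfc(x)<B+1$ with probability at least $1/(B+1)\geq1/(n+1)$. We repeat until this happens. As $B$ is an integer, rounding then leaves at most $B$ crumbs unassigned, which is all that the Matching Lemma needs.
\end{proof}

Following \cite{IZ}, a \emph{tangle} is a connected space formed from finitely many closed intervals by identifying some of their endpoints. Shares of a tangle are disjoint connected subsets, so no junction may be used by two agents. The link in \cite{IZ} between a tangle and its subdivisions carries our theorem over to this continuous setting.

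\begin{corollary}\label{Tangles}
Let the agents' costs be finite Borel measures on a tangle $\mathcal T$. Suppose that each agent $j$ can partition $\mathcal T$ into at most $n$ connected pieces, each costing her at most $t_j$. Then $\mathcal T$ has an allocation of connected (possibly empty) shares that costs each agent $j$ at most $500\,t_j$.
\end{corollary}

\begin{proof}
A connected subset of $\mathcal T$ meets the interior of each constituent interval in at most two subintervals, so its boundary is finite. Mark the endpoints and midpoints of the constituent intervals, and the boundary points of all the agents' pieces. Form a graph whose vertices are the marked points and the open arcs between them, with each arc adjacent to its two ends and each vertex costing its measure. A set of vertices is contiguous exactly when its union is connected in $\mathcal T$, and every agent's pieces are such unions. Now apply Theorem \ref{Main}.
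\end{proof}

\section{Conclusions: maximin shares for chores on graphs}\label{Conclusions}

We return to the question with which we began.

\medskip
\noindent $[\spadesuit]$ \emph{Is there a constant $\alpha$ such that every connected graph guarantees a contiguous $\alpha$-MMS allocation of chores, for every number of agents with additive costs?}
\medskip

\noindent Taking $t_j=\MMS_j$ in Theorem \ref{Main} gives the precise form of our first answer, and Corollary \ref{Algorithm} is the second.

\begin{theorem}
For every connected graph, every number of agents, and all nonnegative additive costs, there is a contiguous $500$-MMS allocation of chores.
\end{theorem}

\noindent Some assumption on the costs is needed. Li, Wang and Zhou \cite{LWZ} show that no constant factor is possible for submodular costs, even without a contiguity requirement.

We have settled the existence of a constant, and not its value. By Theorem \ref{XiaoThm} the best constant lies between $\frac76$ and $500$, and our bound improves on the trivial one only when $n>500$. Most of the loss occurs in the Hub Lemma, so the natural next problem is to find the least number that can replace $80$ there. It would also be interesting to know whether the lottery can be replaced by a deterministic polynomial-time procedure.

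\appendix
\section{Appendix: Proof of the Rounding Lemma}\label{RoundingProof}

The argument is that of Shmoys and Tardos \cite{ST}. If $\sum_hx(C,h)>1$ for some crumb, scale its entries down so that their sum is $1$. This does not change the deficit or increase the claimed bound.

For each hub $h$, list the crumbs with $x(C,h)>0$ in nonincreasing order of $s(C,h)$. Pour the amounts $x(C,h)$, in that order, into a sequence of slots of capacity $1$, opening a new slot only when the previous one is full. Join each crumb to the slots that received some of it. The amounts poured form a fractional matching of total value $|\C|-\dfc(x)$ in this bipartite graph, so the graph has a matching with at least that many edges. Assign each matched crumb to the hub of its slot.

The crumb matched to the first slot of $h$ has size at most $\max\{s(C,h):x(C,h)>0\}$. A crumb matched to a later slot is no larger than any crumb poured into the preceding slot. That slot is full, so the size of the matched crumb is at most the sum of size times amount over its contents. Summing over the later slots gives at most $\sum_Cs(C,h)\,x(C,h)$. \hfill$\square$

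\end{document}
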